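# Arbitrage, duality and optimal investment for arbitrary semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rásonyi and Stettner maximized expected utility on the real line in finite discrete time without any integrability condition on prices. We do this for every semimartingale, and obtain the corresponding duality and arbitrage theory. We introduce a class of admissible strategies that does not depend on preferences and consists of all strategies in finite discrete time. For this class we prove a fundamental theorem of asset pricing in which the martingale density lies in a prescribed Orlicz space, an exact duality over equivalent σ-martingale measures, and the existence of optimal strategies. We also show that, for strictly concave utilities, the growth condition of Rásonyi and Stettner is necessary, which answers their question on minimal conditions.

## 1. Setting and results

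### 1.1 Notation

Let $S$ be an $\mathbb R^d$-valued semimartingale on a filtered probability space satisfying the usual conditions, with horizon $T<\infty$ and $\mathcal F=\mathcal F_T$. **Nothing else is assumed about $S$.** We extend $S$ and the filtration constantly after $T$. Let $\mathcal X$ be the space of stochastic integrals $X=H\cdot S$, with $X_0=0$.

Let $\mathcal M$ be the set of probabilities $Q\sim P$ under which $S$ is a σ-martingale. This means that $\phi\cdot S$ is a $Q$-martingale for some predictable $\phi$ with $0<\phi\le1$. Put
$$\mathcal D=\{y\,dQ/dP: y>0,\ Q\in\mathcal M\}.$$

A *Young function* is an even convex function $\Phi:\mathbb R\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi\not\equiv0$. We write $\Psi$ for its conjugate, $L^\Phi$ and $L^\Psi$ for the Orlicz spaces, and $\|\cdot\|_\Phi$ for the Luxemburg norm. Put
$$M^\Phi=\{f:E\Phi(cf)<\infty\text{ for all }c\},\qquad \mathcal M_\Psi=\{Q\in\mathcal M:dQ/dP\in L^\Psi\}.$$

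A *utility* is a nonconstant, concave, nondecreasing $U:\mathbb R\to\mathbb R$ with $U(0)=0$. Its Young function is $\Phi(x)=-U(-|x|)$, and its conjugate is $V(y)=\sup_x(U(x)-xy)$. The asymptotic elasticity conditions require, for all large $x$ and all $\lambda\ge1$:

- **(AE₊)** $U(\lambda x)\le\lambda^\alpha U(x)$, for some $\alpha\in(0,1)$;
- **(AE₋)** $U(-\lambda x)\le\lambda^\beta U(-x)$, for some $\beta>1$.

### 1.2 Previous results

In finite discrete time, Rásonyi and Stettner [RS] proved that optimal strategies exist for arbitrary arbitrage-free prices, given finite value functions and either (AE₊) or (AE₋). They observed that the usual duality method fails for unbounded prices, and asked for the minimal conditions on $U$.

In continuous time the following is known.

- **Arbitrage.** Delbaen and Schachermayer [DS98] characterize $\mathcal M\ne\emptyset$, with no control on the density. Stricker [St] obtains densities in $L^q$ when prices lie in $L^p$.
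- **Locally bounded prices.** Duality and existence are due to Bellini and Frittelli [BeF], Schachermayer [S01, S03] and, for exponential utility, Delbaen et al. [D+].
- **Light-tailed jumps.** Biagini and Frittelli [BF05] and Biagini and Černý [BC11] obtain duality over σ-martingale measures when $\sup_t|(\phi\cdot S)_t|\in M^\Phi$ for some predictable $\phi>0$.
- **Heavier jumps.** The known dual problems use singular functionals [BF08] or "effective completions" [BC20]. Neither need be a martingale measure. The paper [BC20] also constructs optimal strategies, starting from *Orlicz-tame* strategies, whose maximal loss lies in $L^\Phi$. It treats the choice of strategy class as the central problem and calls for an Orlicz version of the fundamental theorem.
- **Existence without duality.** Rásonyi [R18] proves existence given an equivalent local martingale measure with $EV(dQ/dP)<\infty$. For unbounded $U$ he needs an extra moment condition.
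- **No moment conditions.** Černý, Ruf and Schweizer [CRS] treat independent increments and monotone mean–variance preferences. Černý and Ruf [CR] treat local utility criteria.

### 1.3 Admissible strategies

The classical investor has a fixed credit line. We allow the credit line to be renegotiated, under rules that permit no infinite sequence of renegotiations.

**Definition.** A process $X\in\mathcal X$ is *admissible*, written $X\in\mathcal A$, if there are

- a countable partially ordered set $I$ with no infinite strictly decreasing sequence,
- a function $c:I\to[0,\infty)$, and
- an adapted $I$-valued process $\rho$ whose paths are nonincreasing, right-continuous step functions,

such that $X_t\ge-c(\rho_t)$ for all $t$.

If $I$ is a single point, this is classical admissibility. In finite discrete time $\mathcal A=\mathcal X$: take $\rho_t=(t,\lceil X_t^-\rceil)$, with later dates lower in the order. The class $\mathcal A$ does not depend on $U$, and depends on $P$ only through its null sets.

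We say that **NFL$_\Phi$** (no free lunch with vanishing Φ-risk) holds if there is no set $A$ with $P(A)>0$ for which some $X^n\in\mathcal A$ satisfy
$$\|(X^n_T-1_A)^-\|_\Phi\to0.$$

### 1.4 Main results

**Theorem 1 (fundamental theorem).** For every semimartingale and every Young function,
$$\mathrm{NFL}_\Phi\iff\mathcal M_\Psi\neq\emptyset.$$

The choices $\Phi(x)=|x|$, $|x|^p$ and $e^{|x|}-1$ characterize the existence of an equivalent σ-martingale measure with bounded density, with density in $L^q$ (where $1/p+1/q=1$), and with finite relative entropy.

Now fix a utility $U$ and an endowment $B\in M^\Phi$, for example a constant. Put
$$u(B)=\sup_{X\in\mathcal A}EU(B+X_T),\qquad J(Z)=E[V(Z)+ZB].$$
An expectation is $-\infty$ if the negative part is not integrable. Let $\mathcal S$ be the set of $X\in\mathcal X$ that are supermartingales under every $Q\in\mathcal M_\Psi$. It contains all Orlicz-tame gains.

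**Theorem 2 (duality).** Assume NFL$_\Phi$.

(a) $u(B)=\sup_{X\in\mathcal S}EU(B+X_T)$.

(b) Suppose that $U$ is bounded above or, more generally, that some $Z^0\in\mathcal D$ has $EV(\delta Z^0)<\infty$ for all $\delta\in(0,1]$. Then
$$u(B)=\inf_{Z\in\mathcal D}J(Z).$$

No elasticity condition is needed here. In particular, for every semimartingale such that $\mathcal M$ contains a measure of finite entropy,
$$\sup_{X\in\mathcal A}E\big[-e^{-X_T}\big]=-\exp\Big(-\inf_{Q\in\mathcal M}H(Q|P)\Big).$$

**Theorem 3 (existence).** Assume NFL$_\Phi$, (AE₊), (AE₋) and $u(B)<\infty$.

(a) There are $\hat X\in\mathcal X$ and $X^n\in\mathcal A$ such that $X^n\to\hat X$ in the semimartingale (Émery) topology, $U(B+X^n_T)\to U(B+\hat X_T)$ in $L^1$, and $EU(B+\hat X_T)=u(B)$.

(b) $\hat X\in\mathcal S$, and $\hat X$ maximizes expected utility over $\mathcal S$.

(c) If $U$ is differentiable and Theorem 2(b) applies, every sequence minimizing $J$ over $\mathcal D$ converges in $L^1$ to $U'(B+\hat X_T)$.

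Neither elasticity condition can be dropped, even for continuous prices [S01]. Marginal utility need not give a martingale measure [RS, Remark 6.1]. Part (c) shows that it is nevertheless an $L^1$-limit of elements of $\mathcal D$.

For the last result, call a $T$-period market *regular* if it satisfies the hypotheses of [RS]: it has no arbitrage, and the functions
$$U_T=U,\qquad U_t(x)=\operatorname*{ess\,sup}_{\xi\ \mathcal F_t\text{-measurable}}E[U_{t+1}(x+\langle\xi,\Delta S_{t+1}\rangle)\mid\mathcal F_t]$$
are well defined and a.s. finite, with $EU_0(x)<\infty$ for all $x$.

**Theorem 4 (minimal conditions).** Let $U$ be strictly concave and let $T\ge2$ be an integer. The following are equivalent.

(i) In every regular $T$-period market and for every initial capital, an optimal strategy exists among those with well-defined expected utility.

(ii) $U$ satisfies (AE₊) or (AE₋).

The implication (ii)⇒(i) is [RS, Theorem 2.7]. To my knowledge the converse is new, as are Theorems 1–3 in this generality. Section 6 shows that Theorems 1 and 2(b) are false for Orlicz-tame strategies, so a different class is needed.

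### 1.5 Standard tools

Besides general semimartingale theory [JS], we use the following.

- **σ-martingales** [AS, Kal]. They form a vector space that contains the local martingales and is stable under stochastic integration and localization. The set $\mathcal M$ is convex. A σ-martingale that starts at $0$ and is bounded below by a martingale is a supermartingale (Ansel–Stricker).
- **Mémin's theorem** [M]. The space $\mathcal X$ is complete in the semimartingale topology.
- **The one-period theorem of [DMW].** Let $\mathcal G\subset\mathcal H$ and let $Y$ be $\mathcal H$-measurable. Suppose $\langle\xi,Y\rangle\ge0$ implies $\langle\xi,Y\rangle=0$ for bounded $\mathcal G$-measurable $\xi$. Then some $\mathcal H$-measurable $\theta\in(0,1]$ has $E[\theta|Y|]<\infty$ and $E[\theta Y|\mathcal G]=0$.
- **Convex combinations** [DS94, Lemma A1.1]. Every sequence of nonnegative random variables has forward convex combinations converging a.s. in $[0,\infty]$.
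- **Minimax** [F]. One has $\inf\max=\max\inf$ for a real function that is convex in the first variable, ranging over a convex set, and continuous and affine in the second, ranging over a compact convex set.

## 2. Properties of admissible strategies

For a stopping time $\tau$, let $\mathcal A_\tau=\{X\in\mathcal A:X=0\text{ on }[0,\tau]\}$.

**Lemma 1.**

(a) $\mathcal A$ is a convex cone. If $X,X'\in\mathcal A$, $W\in\mathcal X$ and $W\ge X\wedge X'-1$, then $W\in\mathcal A$.

(b) If $X\in\mathcal X$ is stopped at $\tau$ and bounded below by a constant on $[0,\tau)$, then $X\in\mathcal A$.

(c) If $X^n\in\mathcal A_\tau$ and $(A_n)$ is a countable $\mathcal F_\tau$-measurable partition, then $\sum_n1_{A_n}X^n\in\mathcal A_\tau$.

(d) If $X\in\mathcal A$, $Q\in\mathcal M$ and $E_QX_T^-<\infty$, then $X$ is a $Q$-supermartingale.

*Proof.* (a) Use $(\rho,\rho')$ with the product order on $I\times I'$, and the credit line $c+c'+1$.

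(b) Let $I$ consist of a top element above mutually incomparable elements $0,1,2,\dots$. Let $\rho$ be the top element before $\tau$, and $\lceil X_\tau^-\rceil$ from $\tau$ on.

(c) The sum converges in the semimartingale topology, so it lies in $\mathcal X$. Let $I$ be the disjoint union of the sets $I_n$, with a new top element. Let $\rho$ be the top element before $\tau$, and $\rho^n$ on $A_n$ from $\tau$ on.

(d) Put $N_t=E_Q[X_T^-|\mathcal F_t]$. We show by well-founded induction on $i\in I$ that, for every stopping time $\tau\le T$,
$$X_\tau\ge-N_\tau\quad\text{a.s. on }\{\rho_\tau=i\}.$$
Assume this for all $j<i$. Let $\tau'$ be the first time after $\tau$ at which $\rho$ changes, capped at $T$. On $\{\rho_\tau=i\}$, either $\rho_{\tau'}<i$ or $\tau'=T$. In both cases $X_{\tau'}\ge-N_{\tau'}$.

Let $A=\{\rho_\tau=i,\ |X_\tau|\le n\}$. The σ-martingale $1_A(X^{\tau'}-X^\tau)$ is bounded below by $-n-c(i)-N_{\tau'}\in L^1(Q)$, so it is a supermartingale. Hence $X_\tau\ge E_Q[X_{\tau'}|\mathcal F_\tau]\ge-N_\tau$ on $A$. Letting $n\to\infty$ completes the induction.

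Thus $X\ge-N$, and Ansel–Stricker applies. ∎

Two consequences follow at once.

**The easy half of Theorem 1.** Let $Q\in\mathcal M_\Psi$ and $\|(X_T^n-1_A)^-\|_\Phi\to0$. Part (d) and Hölder's inequality give $Q(A)\le E_Q(X^n_T-1_A)^-\to0$.

**Weak duality.** For $Z\ge0$ we have $V(Z)+ZB\ge U(B)\in L^1$. Also $V(Z)\ge2Z|B|-\Phi(2B)$, so
$$0\le E\Psi(Z)\le EV(Z)\le2J(Z)+E\Phi(2B).\tag{1}$$
Since $V(y)/y\to\infty$, sets on which $J$ is bounded above are uniformly integrable. If $X\in\mathcal A$ and $EU(B+X_T)>-\infty$, then $X_T^-\in L^\Phi$, so $X\in\mathcal S$ by (d). Fenchel's inequality and (1) now give
$$u(B)\le\sup_{X\in\mathcal S}EU(B+X_T)\le\inf_{Z\in\mathcal D}J(Z).\tag{2}$$

## 3. Proofs of Theorems 1 and 2

The Hahn–Banach theorem supplies a density under which $S$ may still have a drift, caused by its large jumps. We remove this drift one jump at a time, at arbitrarily small cost.

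In §§3.1–3.3 the utility is bounded above. Put $G(x)=U(B+x)-U(\infty)$. Then $G\le0$, and $G(b)\in L^1$ for every $b\in L^\infty$. For $Z\in L^1_+$ define the convex functional
$$\Gamma_\tau(Z)=\sup\{E[G(b+X_T)-Zb]:b\in L^\infty,\ X\in\mathcal A_\tau\}.$$
Taking $X=0$ and optimizing pointwise in $b$ gives, by monotone convergence,
$$\Gamma_\tau(Z)\ge J(Z)-U(\infty)\ge EG(0).\tag{3}$$

### 3.1 An initial density

**Lemma 2.** Fix $\tau$ and $A\in\mathcal F$, and put $w(b)=\sup_{X\in\mathcal A_\tau}E[1_AG(b+X_T)]$. For every $b_0\in L^\infty$ there is $Z\in L^1_+$, vanishing off $A$, such that
$$w(b)\le w(b_0)+E[Z(b-b_0)]\quad\text{for all }b\in L^\infty.$$
In particular, $\Gamma_\tau(Z)+E[Zb_0]\le w(b_0)$.

*Proof.* The function $w$ is finite, concave and nondecreasing on $L^\infty$. It is therefore norm-continuous and has a positive supergradient $\pi\in(L^\infty)^*$ at $b_0$. If $A_n\downarrow\emptyset$ and $\lambda>0$, then
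$$w(b_0)-\lambda\pi(1_{A_n})\ge E[1_AG(b_0-\lambda1_{A_n})]\to E[1_AG(b_0)].$$
As $\lambda$ is arbitrary, $\pi(1_{A_n})\to0$. So $\pi$ has a density $Z$. It vanishes off $A$ because $w(b)$ depends only on $b1_A$. The last assertion follows from $G\le1_AG$. ∎

**Lemma 3.** Under NFL$_\Phi$, for each $\eta>0$ there is $Z>0$ with $\Gamma_0(Z)\le u(B)-U(\infty)+\eta$.

*Proof.* Use Lemma 2 with $\tau=0$ and $A=\Omega$. At $b_0=0$ it gives $\hat Z\ge0$ with $\Gamma_0(\hat Z)\le w(0)=u(B)-U(\infty)$. By convexity it suffices to find one $Z^+>0$ with $\Gamma_0(Z^+)<\infty$.

Choose $Z_j\in\{\Gamma_0<\infty\}$ whose supports exhaust the essential union of the supports of all elements of that set. Put $Z^+=\sum\lambda_jZ_j$, where $\lambda_j>0$, $\sum\lambda_j\le1$ and $\sum\lambda_j(EZ_j+\Gamma_0(Z_j)^+)<\infty$. Since $G\le0$, we have $\Gamma_0(Z^+)<\infty$.

Every element of $\{\Gamma_0<\infty\}$ vanishes on $A_0=\{Z^+=0\}$. Lemma 2 at $b_0=-k1_{A_0}$ therefore gives $w(0)\le w(-k1_{A_0})$. So there are $X^k\in\mathcal A$ with
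$$E\Phi\big((B+X^k_T-k1_{A_0})^-\big)\le-EG(X_T^k-k1_{A_0})\le1-w(0).$$
Hence $\|(X^k_T/k-1_{A_0})^-\|_\Phi\le(1-w(0)+\|B\|_\Phi)/k\to0$. By NFL$_\Phi$, $P(A_0)=0$. ∎

### 3.2 Correcting one jump

Let $\tau$ be a finite stopping time, and put
$$\sigma=\inf\{t>\tau:|\Delta S_t|>1\}\wedge(\tau+1),\qquad\mathcal G=\mathcal F_{\sigma-}.\tag{4}$$
Then $\sigma>\tau$ and $\mathcal F_\tau\subset\mathcal G$. Fix $Z>0$ with $c_0:=\Gamma_\tau(Z)<\infty$, and let $dR=Z\,dP/EZ$. The next lemma separates a one-period market from the rest.

**Lemma 4.** There is a decomposition
$$S^\sigma-S^\tau=\tilde S+Y1_{[\sigma,\infty)}.$$
Here $Y$ is $\mathcal F_\sigma$-measurable, $\tilde S$ is an $R$-σ-martingale stopped at $\sigma$, and $\Delta\tilde S_\sigma$ is $\mathcal G$-measurable. Moreover,
$$E[G(b+\langle\xi,Y\rangle+X_T)-Zb]\le c_0\tag{5}$$
for all $b\in L^\infty$, all bounded $\mathcal G$-measurable $\xi$ and all $X\in\mathcal A_\sigma$.

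*Proof.* The process $S'=S^\sigma-S^\tau-\Delta S_\sigma1_{[\sigma,\infty)}$ has bounded jumps. Let $S'=M+F$ be its canonical decomposition under $R$, with $F$ predictable of finite variation. Let $\Lambda$ be the $R$-compensator of $1_{[\sigma,\infty)}$, and put $\Theta=\Lambda+\sum_i\operatorname{Var}(F^i)$. Write $F=f\cdot\Theta$ and $\Lambda=\ell\cdot\Theta$, with $f,\ell$ bounded and predictable, and $f=0$ off $(\tau,\sigma]$.

Let $K=f1_{\{\ell=0\}}$. Since $E_R|K_\sigma|=E_R\int|K|\,d\Lambda=0$, the process
$$W=K\cdot S=K\cdot S'=K\cdot M+|K|^2\cdot\Theta$$
has bounded jumps. Let $\kappa$ run through a localizing sequence for which $W^\kappa$ is bounded and $(K\cdot M)^\kappa$ is a uniformly integrable martingale. Using the gain $\lambda W^\kappa$ and $b=-\lambda W_\kappa$ in $\Gamma_\tau$ gives
$$c_0\ge EG(0)+\lambda E[ZW_\kappa]\quad\text{for all }\lambda>0.$$
Thus $E_RW_\kappa\le0$, which forces $|K|^2\cdot\Theta=0$. Therefore $F=-m\cdot\Lambda$, where $m=-(f/\ell)1_{\{\ell>0\}}$. Set
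$$\tilde S=S'+m_\sigma1_{[\sigma,\infty)}=M+m\cdot(1_{[\sigma,\infty)}-\Lambda),\qquad Y=\Delta S_\sigma-m_\sigma.$$
This is the required decomposition.

To prove (5), write $\xi=H_\sigma$ with $H$ bounded, predictable and zero off $(\tau,\sigma]$. The process $H1_{\{|m|\le n\}}\cdot\tilde S$ has bounded jumps. So there is a stopping time $\kappa_n$ with $P(\kappa_n<\sigma)\le1/n$ such that
$$N^n=H^n\cdot\tilde S,\qquad H^n=H1_{\{|m|\le n\}}1_{[0,\kappa_n]},$$
is bounded. It is then an $R$-martingale, so $E[ZN^n_\sigma]=0$.

Let $A_n=\{|m_\sigma|\le n,\ \kappa_n\ge\sigma\}\in\mathcal F_\sigma$. By Lemma 1(b),
$$H^n\cdot S=N^n+1_{A_n}\langle\xi,Y\rangle1_{[\sigma,\infty)}\in\mathcal A_\tau.$$
Use the gain $H^n\cdot S+1_{A_n}X$ and the bounded variable $b-N^n_\sigma$ in $\Gamma_\tau(Z)$. Since $G\le0$,
$$\begin{aligned}c_0&\ge E\big[G\big(b+1_{A_n}(\langle\xi,Y\rangle+X_T)\big)-Zb\big]\\&\ge E[G(b+\langle\xi,Y\rangle+X_T)-Zb]+E[1_{A_n^c}G(b)].\end{aligned}$$
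The last term tends to $0$. ∎

**Lemma 5.** For every $\varepsilon\in(0,1)$ there is $Z'>0$ such that

(i) $E[Z'|\mathcal G]=(1-\varepsilon)E[Z|\mathcal G]$;

(ii) $\Gamma_\sigma(Z')\le(1-\varepsilon)c_0+\varepsilon$;

(iii) $S^\sigma-S^\tau$ is a σ-martingale under $dR'=Z'dP/EZ'$.

*Proof.* Put $y=E[Z|\mathcal G]>0$.

*Step 1: approximate martingale densities.* Let
$$\mathcal Z=\{\zeta\in L^1_+:E[\zeta|Y|]<\infty,\ \Gamma_\sigma(\zeta)<\infty\}.$$
This set is convex and contains $0$. For $\zeta\in\mathcal Z$ and bounded $\mathcal G$-measurable $z$ and $\xi$, put
$$L(\zeta;z,\xi)=\Gamma_\sigma(\zeta)+E[\zeta(z+\langle\xi,Y\rangle)]-E[Zz].$$
We claim that $\inf_\zeta L(\zeta;z,\xi)\le c_0$.

Write $h=z+\langle\xi,Y\rangle$ and
$$w_j=\sup_{X\in\mathcal A_\sigma}E[1_{\{j\le|Y|<j+1\}}G(h+X_T)]\le0.$$
Paste nearly optimal gains for the $w_j$ by Lemma 1(c) and apply (5). This gives $\sum_jw_j\le c_0+E[Zz]$. Lemma 2 at time $\sigma$, with $A=\{|Y|<N\}$ and $b_0=h1_A$, gives $\zeta\in\mathcal Z$ with
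$$\Gamma_\sigma(\zeta)+E[\zeta h]\le\sum_{j<N}w_j.$$
Letting $N\to\infty$ proves the claim.

Apply the minimax theorem on the weak\*-compact set $\{|z|\le n,\ |\xi|\le n\}$. We obtain $Z_n\in\mathcal Z$ with
$$\Gamma_\sigma(Z_n)+nE\big|E[Z_n|\mathcal G]-y\big|+nE\big|E[Z_nY|\mathcal G]\big|\le c_0+1/n.$$
By (3), along a subsequence,
$$E[Z_n|\mathcal G]\to y\quad\text{and}\quad\eta_n:=E[Z_nY|\mathcal G]\to0\quad\text{a.s.}$$

*Step 2: removing the remaining drift.* Suppose $\langle\xi,Y\rangle\ge0$. Apply (5) to $\lambda\xi$, $X=0$ and $b=-\lambda(\langle\xi,Y\rangle\wedge1)$, and let $\lambda\to\infty$. This gives $\langle\xi,Y\rangle=0$. By [DMW] under $R$, there is an $\mathcal F_\sigma$-measurable $\theta\in(0,1]$ with $E[\theta Z|Y|]<\infty$ and $E[\theta ZY|\mathcal G]=0$. Put
$$\Sigma=E\Big[\theta Z\frac{YY^\top}{1+|Y|}\,\Big|\,\mathcal G\Big].$$
If $\Pi$ is the orthogonal projection onto $\ker\Sigma$, then $\Pi\Sigma\Pi=0$ implies $\Pi Y=0$ a.s. Hence $\eta_n$ lies in the range of $\Sigma$. With $\Sigma^+$ the pseudoinverse, $a_n=\Sigma^+\eta_n$ satisfies $\Sigma a_n=\eta_n$ and $a_n\to0$ a.s. Define
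$$\theta_n=\theta\Big(\frac1n+|a_n|-\frac{\langle a_n,Y\rangle}{1+|Y|}\Big),\qquad\tilde Z_n=Z_n+\theta_nZ.$$
Then $0<\theta_n\le\delta_n:=1/n+2|a_n|\to0$, and
$$E[\tilde Z_n|Y|\mid\mathcal G]<\infty,\qquad E[\tilde Z_nY|\mathcal G]=0,\qquad E[\tilde Z_n|\mathcal G]\to y.$$

*Step 3: choosing the index.* For $\zeta\in L^1_+$ put
$$\gamma(\zeta)=\operatorname*{ess\,sup}_{b\in L^\infty,\,X\in\mathcal A_\sigma}E[G(b+X_T)-\zeta b\mid\mathcal F_\sigma]\ \ge\ E[G(0)|\mathcal F_\sigma].$$
The family is directed upwards by Lemma 1(c), so $E\gamma(\zeta)=\Gamma_\sigma(\zeta)$. In particular $\gamma(Z)\in L^1$. By Fatou's lemma, $g=\liminf_nE[\gamma(Z_n)|\mathcal G]$ is integrable and $Eg\le c_0$.

Let $\lambda_n=(1-\varepsilon)y/E[\tilde Z_n|\mathcal G]$, so that $\lambda_n\to1-\varepsilon$. Let $\nu$ be the first $n$ for which $\lambda_n(1+\delta_n)\le1$ and
$$\lambda_nE[\gamma(Z_n)|\mathcal G]+\lambda_n\delta_nE[\gamma(Z)^+|\mathcal G]\le(1-\varepsilon)g+\varepsilon.$$
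This index is a.s. finite and $\mathcal G$-measurable. Set $Z'=\lambda_\nu\tilde Z_\nu$. Then (i) holds.

On $\{\nu=n\}$ we have $G\le(\lambda_n+\lambda_n\theta_n)G$, because $G\le0$. Hence, on that set,
$$\gamma(Z')\le\lambda_n\gamma(Z_n)+\lambda_n\delta_n\gamma(Z)^+.$$
Conditioning on $\mathcal G$ and taking expectations gives (ii).

*Step 4: the martingale property.* By (i), $R'=R$ on $\mathcal G$. Choose $\phi$ so that $N=\phi\cdot\tilde S$ is an $R$-martingale. It is stopped at $\sigma$ and its jump there is $\mathcal G$-measurable, so every $N_t$ is $\mathcal G$-measurable. For $s<t$ and $A\in\mathcal F_s$, the variable
$$1_A(N_t-N_s)=1_{A\cap\{s<\sigma\}}(N_t-N_s)$$
is also $\mathcal G$-measurable. Hence $N$ is an $R'$-martingale.

By Step 2, $E_{R'}[|Y|\mid\mathcal G]<\infty$ and $E_{R'}[Y|\mathcal G]=0$. Take a predictable $\phi'\in(0,1]$ with $\phi'_\sigma=(1+E_{R'}[|Y|\mid\mathcal G])^{-1}$. Since $A\cap\{s<\sigma\le t\}\in\mathcal G$, the process $\phi'_\sigma Y1_{[\sigma,\infty)}$ is an $R'$-martingale. Both terms in Lemma 4 are therefore $R'$-σ-martingales. ∎

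### 3.3 Correcting all jumps

**Proposition 6.** If $Z>0$, $\Gamma_0(Z)<\infty$ and $\eta>0$, there is $Z^*\in\mathcal D$ with
$$J(Z^*)\le\Gamma_0(Z)+U(\infty)+\eta.$$

*Proof.* Put $\sigma_0=0$ and obtain $\sigma_k$ from $\sigma_{k-1}$ by (4). Then $\sigma_k\uparrow\infty$. Starting from $Z_0=Z$, apply Lemma 5 successively to get $Z_k>0$. Choose $\varepsilon_k\le2^{-k}$ so small that
$$\Gamma_{\sigma_k}(Z_k)\le\Gamma_{\sigma_{k-1}}(Z_{k-1})+2^{-k}\eta.$$
The probabilities $dR_k=Z_k\,dP/EZ_k$ satisfy $R_k=R_{k-1}$ on $\mathcal F_{\sigma_{k-1}}$. By induction, $S^{\sigma_k}$ is an $R_k$-σ-martingale.

By (3), $J(Z_k)\le\Gamma_0(Z)+U(\infty)+\eta$, so $(Z_k)$ is uniformly integrable. On $\{\sigma_k>T\}$ the σ-fields $\mathcal F_{\sigma_k-}$ and $\mathcal F$ coincide, so $Z_k=(1-\varepsilon_k)Z_{k-1}$ there. Thus $Z_k$ converges a.s. and in $L^1$ to some $Z^*>0$.

The probability $dQ=Z^*dP/EZ^*$ agrees with $R_k$ on $\mathcal F_{\sigma_k}$ for every $k$. By localization, $Q\in\mathcal M$. Fatou's lemma gives the bound on $J(Z^*)$. ∎

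### 3.4 Conclusion

Lemma 3, Proposition 6 and (2) prove Theorem 2(b) when $U$ is bounded above.

For Theorem 1, apply this with $U(x)=-\Phi(x^-)$ and $B=0$. It yields $Z\in\mathcal D$ with $J(Z)<\infty$, and $Z\in L^\Psi$ by (1).

Now let $U$ be arbitrary. The utilities $U_n(x)=U(x\wedge n)$ are bounded above and have the same Young function. Their conjugates satisfy $0\le V_n\uparrow V$ on $[0,\infty)$. For $X\in\mathcal S$, the bounded case and (2) give $EU_n(B+X_T)\le u(B)$. Monotone convergence proves Theorem 2(a).

For the rest of (b), we use
$$V(y)\le V_n(y)+V(y')-V_n(y')\qquad(y\ge y'>0,\ V(y')<\infty).\tag{6}$$
Indeed, the supremum of $U(x)-xy$ over $x\le n$ is $V_n(y)$, which is at least $V_n(y')-n(y-y')$. The supremum over $x\ge n$ is at most $V(y')-n(y-y')$.

Choose $Z_n\in\mathcal D$ with $E[V_n(Z_n)+Z_nB]\le u(B)+1/n$. By (6) with $y'=\delta Z^0$, and convexity of $V_n$,
$$J\big((1-\delta)Z_n+\delta Z^0\big)\le(1-\delta)\Big(u(B)+\frac1n\Big)+\delta J(Z^0)+E[(V-V_n)(\delta Z^0)].$$
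Let $n\to\infty$ and then $\delta\to0$. This completes the proof of Theorem 2. ∎

**Remark.** Some finiteness hypothesis is needed in (b) when $U$ is unbounded. Take one period, trivial $\mathcal F_0$, and a symmetric price increment $Y$ with $EU(|Y|)=\infty$. Then $u(0)=0$. But every $Z\in\mathcal D$ has $EV(Z)\ge EU(|Y|)-E[Z|Y|]=\infty$.

## 4. Proof of Theorem 3

Part (a) is proved without duality. The elasticity conditions imply that $\Phi(x)/x\to\infty$ and that, for some constant $C$,
$$U(x/\lambda)\ge\lambda^{-\alpha}U(x)-C,\qquad\Phi(x/\lambda)\le\lambda^{-\beta}\Phi(x)+C\qquad(x\ge0,\ \lambda\ge1).\tag{7}$$
Call a sequence $X^n\in\mathcal A$ *maximizing* if $EU(h_n)\to u(B)$, where $h_n=B+X_T^n$. We discard any initial terms with expected utility $-\infty$.

### 4.1 Convergence of terminal wealth

The averaging of disjointly supported terms below follows ideas of Kramkov and Schachermayer [KS] and of Delbaen and Owari [DO].

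**Lemma 7.** For every maximizing sequence, $U(h_n)$ is bounded in $L^1$ and $U(h_n)^+$ is uniformly integrable.

*Proof.* Fix $\lambda\ge2$ with $(2/\lambda)^\beta\le1/(2\lambda)$. We have $B+X_T^n/\lambda\ge h_n/\lambda-|B|$. Use concavity on $\{h_n\ge0\}$. On $\{h_n<0\}$ use $\Phi(a+b)\le\Phi(2a)+\Phi(2b)$ and (7). This gives
$$U(B+X^n_T/\lambda)\ge\lambda^{-1}\big(U(h_n)+\tfrac12U(h_n)^-\big)-C-\Phi(2B).$$
The left side has expectation at most $u(B)$, which proves the $L^1$ bound.

Suppose $U(h_n)^+$ is not uniformly integrable. Along a subsequence there are then disjoint sets $A_n$ with $E[1_{A_n}U(h_n)^+]\ge a>0$. Let $p$ and $q$ be the averages of $h_n^+$ and $h_n^-$ over $n\le N$. Since $B+\frac1{3N}\sum_{n\le N}X_T^n=\frac13(p-q+2B)$, concavity and (7) give
$$3u(B)\ge EU(p)-E\Phi(q)+EU(2B)\ge aN^{1-\alpha}-C'.$$
Here $C'$ does not depend on $N$, a contradiction. ∎

Let $\psi(x)=x$ for $x\le0$ and $\psi(x)=1-e^{-x}$ for $x\ge0$. Let $s$ be the supremum of $\limsup E\psi(X_T^n)$ over all maximizing sequences. It is finite by Lemma 7. Call a maximizing sequence *best* if $E\psi(X_T^n)\to s$.

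Best sequences exist by a diagonal argument. By concavity, they remain best under forward convex combinations and under multiplication by constants in $[0,1]$ that tend to $1$.

**Lemma 8.** There is a best sequence and a finite random variable $f$ such that $X_T^n\to f$ a.s. and $U(B+X_T^n)\to U(B+f)$ in $L^1$.

*Proof.* Take a best sequence. Its negative parts $(X_T^n)^-$ are bounded in $L^\Phi$. After taking convex combinations, $X_T^n\to f\in(-\infty,\infty]$ a.s.

If $P(f=\infty)>0$, Egorov's theorem gives a set $A$ of positive probability and constants $c_n\to\infty$ with $X_T^n\ge c_n$ on $A$ for large $n$. Then $X^n/c_n$ violates NFL$_\Phi$. So $f$ is finite.

By Lemma 7, it remains to make $\zeta_n=\Phi(h_n^-)$ uniformly integrable. This sequence is bounded in $L^1$ and converges a.s. to an integrable $\zeta$. The sets $C_n=\{\zeta_n>\zeta+1\}$ have probability tending to $0$. Pass to a subsequence with $E[\zeta_n1_{C_n'}]\le2^{-n}$, where $C_n'=\bigcup_{j>n}C_j$.

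The variables $r_n=h_n^-1_{C_n\setminus C_n'}$ have disjoint supports. The variable $v=\sup_n(h_n^--r_n)$ satisfies
$$\Phi(v)\le\zeta+1+\sum_n\zeta_n1_{C_n'}\in L^1.$$
Let bars denote averages over $N<n\le2N$, and put $\delta_N=N^{1/\beta-1}\to0$. By disjointness and (7),
$$E\Phi(\bar r_N/\delta_N)\le\sup_nE\zeta_n+C.$$
For large $N$, the gains $\tilde X^N=(1-2\delta_N)\bar X^N$ form a best sequence with terminal limit $f$. Since $B+\tilde X^N_T=(1-2\delta_N)\bar h_N+2\delta_NB$, convexity gives
$$U(B+\tilde X_T^N)^-\le\Phi(v)+\delta_N\Phi(\bar r_N/\delta_N)+\Phi(2B).$$
The right side converges in $L^1$, so the left side is uniformly integrable. ∎

Fix such a sequence. It has the following maximality property.

**Lemma 9.** Let $n_k,m_k\to\infty$ and $0\le\varepsilon_k\to0$. If $W^k\in\mathcal X$ and $W^k\ge X^{n_k}\wedge X^{m_k}-\varepsilon_k$, then $W_T^k\to f$ in probability.

*Proof.* By Lemma 1(a), $W^k\in\mathcal A$ for large $k$. Put $g_k=X_T^{n_k}\wedge X_T^{m_k}$ and
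$$v_k=(1-\varepsilon_k)(g_k-\varepsilon_k)\le(1-\varepsilon_k)W_T^k.$$
By concavity and Lemma 8,
$$EU(B+v_k)\ge(1-\varepsilon_k)EU(B+g_k)+\varepsilon_kEU(B-1)\to u(B).$$
So $(1-\varepsilon_k)W^k$ is maximizing, and $\limsup E\psi((1-\varepsilon_k)W_T^k)\le s$.

The variables $(X_T^n)^-$ are uniformly integrable because $\Phi$ is superlinear. Hence $E\psi(v_k)\to E\psi(f)=s$. The nonnegative difference $\psi((1-\varepsilon_k)W_T^k)-\psi(v_k)$ therefore tends to $0$ in $L^1$. Since $\psi$ is strictly increasing, the claim follows. ∎

### 4.2 Convergence of wealth processes

Switching between nearly maximal strategies goes back to [DS94]; see also [Kab, CT]. Step 3 below shortens that method by obtaining the quadratic variation as a trading gain.

**Lemma 10.** The sequence $(X^n)$ is Cauchy in the semimartingale topology.

*Proof.* Take $n_k,m_k\to\infty$. Write $X=X^{n_k}$, $X'=X^{m_k}$ and $D=X-X'$. Unless stated otherwise, limits are in probability as $k\to\infty$.

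Let $K$ be predictable with $|K|\le\frac12$, let $L=K\cdot D$, and let $\tau$ be a stopping time. Both $K$ and $\tau$ may depend on $k$. Define $W\in\mathcal X$ to equal $\frac12(X+X')+L$ up to $\tau$. Afterwards, let it follow the increments of whichever of $X,X'$ is lower at $\tau$. Then
$$W\ge X\wedge X'+\big(\tfrac12|D|+L\big)^\tau.$$
Lemma 9 gives the following principle.

(∗) *If $(\frac12|D|+L)^\tau\ge-\varepsilon_k$ for constants $\varepsilon_k\to0$, then $(\frac12|D|+L)_{\tau\wedge T}\to0$.*

*Step 1.* Take $K=0$ and $\tau=\inf\{t:|D_t|>\eta\}$ for a fixed $\eta>0$. By (∗), $P(\tau\le T)\to0$. Hence $\sup_t|D_t|\to0$.

*Step 2.* We show that $\inf_tL_t\to0$ implies $L_T\to0$. Choose $\varepsilon_k\to0$ so slowly that
$$\tau=\inf\{t:|D_t|>\varepsilon_k\text{ or }L_t<-\varepsilon_k\}$$
satisfies $P(\tau\le T)\to0$. At time $\tau$,
$$\tfrac12|D_\tau|+L_\tau\ge\tfrac12|D_\tau|-\varepsilon_k-\tfrac12|\Delta D_\tau|\ge-\tfrac32\varepsilon_k.$$
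The same lower bound holds before $\tau$, so (∗) applies.

*Step 3.* Take $K=-D_-1_{\{|D_-|\le1/2\}}$. On $\{\sup_t|D_t|\le\frac12\}$, integration by parts gives $L=\frac12([D]-D^2)$. Steps 1 and 2 yield $[D]_T\to0$.

*Step 4.* Let $\tilde D$ be $D$ stopped strictly before $\inf\{t:[D]_t>1\}$, omitting the jump at that time. Then $P(\tilde D=D)\to1$, $[\tilde D]_T\le1$ and $E[\tilde D]_T\to0$. In the canonical decomposition $\tilde D=M+F$ we have $E[M]_T\le4E[\tilde D]_T\to0$.

Take $K=\frac12\,dF/d\operatorname{Var}(F)$. On $\{\tilde D=D\}$,
$$L=K\cdot M+\tfrac12\operatorname{Var}(F).$$
By Doob's inequality, $\sup_t|(K\cdot M)_t|\to0$. Step 2 gives $\operatorname{Var}(F)_T\to0$. Thus $M$, $F$ and $D$ tend to $0$ in the semimartingale topology. ∎

### 4.3 Conclusion

(a) By Mémin's theorem, $X^n\to\hat X\in\mathcal X$ with $\hat X_T=f$. Lemma 8 gives the remaining assertions.

(b) Let $Q\in\mathcal M_\Psi$ have density $Z$, and choose $\lambda>0$ with $E\Psi(\lambda Z)<\infty$. Young's inequality gives $\lambda Zh_n^-\le\Phi(h_n^-)+\Psi(\lambda Z)$. Hence $(X_T^n)^-\to f^-$ in $L^1(Q)$.

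By Lemma 1(d), $X_t^n\ge-E_Q[(X_T^n)^-|\mathcal F_t]$. In the limit, $\hat X_t\ge-E_Q[f^-|\mathcal F_t]$. By Ansel–Stricker, $\hat X$ is a $Q$-supermartingale. So $\hat X\in\mathcal S$, and it is optimal there by Theorem 2(a).

(c) Put $\hat h=B+\hat X_T$, and let $Z_n\in\mathcal D$ satisfy $J(Z_n)\to u(B)$. By (b),
$$0\le E[V(Z_n)+Z_n\hat h-U(\hat h)]\le J(Z_n)-u(B)\to0.$$
The nonnegative convex function $y\mapsto V(y)+y\hat h-U(\hat h)$ vanishes only at $U'(\hat h)$. So $Z_n\to U'(\hat h)$ in probability. Uniform integrability, from (1), gives convergence in $L^1$. ∎

**Remark.** The proof of (a) uses only Lemma 1(a). It therefore also applies to the classical class, to the classes of [BF08], and to the Orlicz-tame class, with $u$ and NFL$_\Phi$ defined for that class.

## 5. Proof of Theorem 4

Only (i)⇒(ii) remains. Suppose both elasticity conditions fail, and write $U'$ for the left derivative.

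By concavity, $xU'(x)/U(x)$ is at most $1$ for $x>0$ and at least $1$ for $x<0$. If this ratio stayed away from $1$ near $+\infty$ or near $-\infty$, integration would give (AE₊) or (AE₋). So there are $a_n,b_n\to\infty$ with
$$e_n=\frac{U(a_n)}{a_nU'(a_n)}\to1,\qquad e_n'=\frac{-U(-b_n)}{b_nU'(-b_n)}\to1,\qquad e_n'\le1\le e_n.$$
The first limit forces $U(\infty)=\infty$, since otherwise $xU'(x)\to0$. Hence
$$p_n=\frac1{a_nU'(a_n)}\to0,\qquad q_n=\frac1{b_nU'(-b_n)}\to0.$$
Pass to a subsequence with
$$\sum_n(p_n+q_n)<1,\qquad\sum_n\big(e_n-e_n'+a_n^{-1}+b_n^{-1}\big)<\infty.$$

Let $\Omega$ consist of states $(n,+)$ and $(n,-)$, with probabilities $p_n$ and $q_n$, and one remaining state. The σ-field $\mathcal F_0$ is trivial. At time $1$ the investor learns $n$, or that the remaining state holds. At time $2$ she learns everything. Put $S_0=S_1=0$, and let $S_2$ equal $a_n$, $-b_n$ and $0$ in the respective states. Prices are constant afterwards. There is no arbitrage.

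For all $x,\xi\in\mathbb R$, the tangent inequalities at $a_n$ and $-b_n$ give
$$p_nU(x+\xi a_n)+q_nU(x-\xi b_n)\le e_n-e_n'+x(a_n^{-1}+b_n^{-1}).\tag{8}$$
The right side is summable, so the market is regular.

For $x=0$, strict concavity shows that equality holds in (8) exactly when $\xi=1$. Holding one share on the atoms $n\le N$ and none elsewhere shows that the value at capital $0$ is $\sum_n(e_n-e_n')$. An optimal strategy must therefore hold one share on every atom $n$. But then
$$EU(S_2)^+=\sum_ne_n=\infty,\qquad EU(S_2)^-=\sum_ne_n'=\infty.$$
Its expected utility is not well defined, so the supremum is not attained. ∎

## 6. Orlicz-tame strategies do not suffice

**Proposition 11.** For every Young function there is a market with no free lunch with vanishing Φ-risk among Orlicz-tame strategies, but with $\mathcal M_\Psi=\emptyset$.

*Proof.* The price moves at deterministic times increasing to $T$, in independent blocks of two moves, and the filtration is the natural one. In block $n$, let $N_n\in\{0,1,\dots\}$ satisfy
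$$P(N_n=j)=\frac{2^{-n}}{j(j+1)}\qquad(j\ge1).$$

- If $N_n=0$, the two moves are $2^{-n}$ and $0$.
- If $N_n=j\ge1$, the first move is $-j$. The second is $-1$ with probability $\varepsilon_{nj}\in(0,\frac12)$, and $+1$ otherwise.

By Borel–Cantelli, $S$ has finite variation.

Hold $2^n$ shares over the first move of block $n$ and, if $N_n=j\ge1$, hold $1+2^nj$ shares over the second. The resulting gain $X^n$ is admissible by Lemma 1(a) and (b). It ends at $1$ unless the second move is $-1$. For small enough $\varepsilon_{nj}$ we get $\|X_T^n-1\|_\Phi\to0$. Hence $\mathcal M_\Psi=\emptyset$ by Theorem 1.

Since $EN_n=\infty$ and $L^\Phi\subset L^1$, a tame strategy never holds a positive position over a first move. Let $\zeta_n=\varepsilon_{nj}/(1-\varepsilon_{nj})$ when $N_n=j\ge1$ and the second move is $+1$, and let $\zeta_n=1$ otherwise. Define $R\sim P$ by a density proportional to $\prod_n\zeta_n\in(0,1]$.

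Under $R$ the blocks are independent and the second moves are fair. The mean of the first move of block $n$ is a positive multiple of
$$2^{-n}(1-2^{-n})-2\sum_jj\,\varepsilon_{nj}P(N_n=j),$$
which is positive for small $\varepsilon_{nj}$. Every tame gain thus has increments with nonpositive conditional $R$-means and an integrable lower bound. It is therefore an $R$-supermartingale. Since $dR/dP$ is bounded, tame strategies admit no free lunch with vanishing Φ-risk. ∎

The first block alone is an arbitrage-free two-period market in which tame strategies leave a duality gap. Take $U(x)=-(x^-)^2$ and $B=-1$. Every tame gain is at most $0$ on $\{N_1=0\}$, so the tame value is at most $-\frac12$. By Theorem 2, $\inf_{\mathcal D}J=u(B)$, and this is arbitrarily close to $0$ when the $\varepsilon_{1j}$ are small.

## References

[AS] J.-P. Ansel, C. Stricker. Couverture des actifs contingents et prix maximum. *Ann. Inst. H. Poincaré* 30 (1994).

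[BeF] F. Bellini, M. Frittelli. On the existence of minimax martingale measures. *Math. Finance* 12 (2002).

[BC11] S. Biagini, A. Černý. Admissible strategies in semimartingale portfolio selection. *SIAM J. Control Optim.* 49 (2011).

[BC20] S. Biagini, A. Černý. Convex duality and Orlicz spaces in expected utility maximization. *Math. Finance* 30 (2020).

[BF05] S. Biagini, M. Frittelli. Utility maximization in incomplete markets for unbounded processes. *Finance Stoch.* 9 (2005).

[BF08] S. Biagini, M. Frittelli. A unified framework for utility maximization problems: an Orlicz space approach. *Ann. Appl. Probab.* 18 (2008).

[CR] A. Černý, J. Ruf. On integrability of local utility maximizing strategies. arXiv:2610.17915.

[CRS] A. Černý, J. Ruf, M. Schweizer. Dynamically optimal portfolios for monotone mean–variance preferences. arXiv:2503.08272.

[CT] C. Cuchiero, J. Teichmann. A convergence result for the Emery topology and a variant of the proof of the fundamental theorem of asset pricing. *Finance Stoch.* 19 (2015).

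[DMW] R. Dalang, A. Morton, W. Willinger. Equivalent martingale measures and no-arbitrage in stochastic securities market models. *Stochastics Stochastics Rep.* 29 (1990).

[D+] F. Delbaen, P. Grandits, T. Rheinländer, D. Samperi, M. Schweizer, C. Stricker. Exponential hedging and entropic penalties. *Math. Finance* 12 (2002).

[DO] F. Delbaen, K. Owari. Convex functions on dual Orlicz spaces. *Positivity* 23 (2019).

[DS94] F. Delbaen, W. Schachermayer. A general version of the fundamental theorem of asset pricing. *Math. Ann.* 300 (1994).

[DS98] F. Delbaen, W. Schachermayer. The fundamental theorem of asset pricing for unbounded stochastic processes. *Math. Ann.* 312 (1998).

[F] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39 (1953).

[JS] J. Jacod, A. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.

[Kab] Yu. Kabanov. On the FTAP of Kreps–Delbaen–Schachermayer. In *Statistics and Control of Stochastic Processes*, World Scientific, 1997.

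[Kal] J. Kallsen. σ-localization and σ-martingales. *Theory Probab. Appl.* 48 (2004).

[KS] D. Kramkov, W. Schachermayer. Necessary and sufficient conditions in the problem of optimal investment in incomplete markets. *Ann. Appl. Probab.* 13 (2003).

[M] J. Mémin. Espaces de semi martingales et changement de probabilité. *Z. Wahrsch. Verw. Gebiete* 52 (1980).

[R18] M. Rásonyi. On utility maximization without passing by the dual problem. *Stochastics* 90 (2018).

[RS] M. Rásonyi, Ł. Stettner. On utility maximization in discrete-time financial market models. *Ann. Appl. Probab.* 15 (2005).

[S01] W. Schachermayer. Optimal investment in incomplete markets when wealth may become negative. *Ann. Appl. Probab.* 11 (2001).

[S03] W. Schachermayer. A super-martingale property of the optimal portfolio process. *Finance Stoch.* 7 (2003).

[St] C. Stricker. Arbitrage et lois de martingale. *Ann. Inst. H. Poincaré* 26 (1990).
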